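# The heavy Bose polaron at unitarity across the Bose-Einstein transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the free energy of a static impurity coupled to an ideal Bose gas by a Feshbach resonance, including the blockade that admits only one boson at a time to the closed channel. The calculation is done in the thermodynamic limit and covers the condensed phase, the normal phase, and the critical region between them. We prove, with an explicit error bound, that the impurity partition function reduces to a single integral over a complex amplitude. Short-distance physics enters only through $L\simeq\ln(\lambda_T/R)$, where $\lambda_T$ is the thermal wavelength and $R$ the range of the resonance. At unitarity the free energy scales as $-(Ln_0^2)^{1/3}$ below $T_c$, with $n_0$ the condensate density, and equals $-\tfrac12T_c\ln L$ up to vanishing corrections at $T_c$. A closed-form scaling function describes the whole transition. It shows that the free energy rises with temperature, whereas the limiting internal energy has a cusp-shaped minimum at $T_c$.

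## I. Introduction

A resonant impurity attracts many bosons from a condensate, and only the repulsion between them keeps its energy finite. The review by Massignan et al. (2025) identifies two open problems connected with this. One is the role of the multichannel nature of the interaction. The other is the fate of the polaron in the critical region, where the condensate disappears. Here we address both for the thermodynamics of a static impurity.

### A. Earlier results

At zero temperature and unitarity, Gross-Pitaevskii (GP) theory gives the leading polaron energy

$$
\varepsilon=-\frac{3}{2m_b}\left(\frac{\pi^2n^2R_{\rm GP}}{a_b}\right)^{1/3}.\tag{1}
$$

Here $m_b$, $n$ and $a_b$ are the mass, density and scattering length of the bosons, and $R_{\rm GP}$ is a range of the impurity potential (Massignan et al., 2021; Yegovtsev et al., 2024).

A different source of repulsion is the blockade of the closed channel. Shi et al. (2018) showed that it gives a logarithmically weak repulsion between bosons bound to a static impurity. Levinsen et al. (2021) found that this model reproduces Monte Carlo energies for hard-sphere bosons, and fitted the latter at unitarity by a logarithm of the gas parameter. The analogous logarithmic flow for fermions was derived by Raviv-Moshe and Zhong (2024).

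Less is known at non-zero temperature. Perturbation theory breaks down near $T_c$ (Levinsen et al., 2017). Diagrammatic and variational methods reach strong coupling but have no small parameter (Guenther et al., 2018; Field et al., 2020; in two dimensions, Velasco et al., 2026). A static potential in an ideal gas is exactly solvable (Drescher et al., 2021, 2024) and accounts for recent spectra (Etrych et al., 2025). That model contains no repulsion, however, so its free energy at unitarity is $-\infty$ for all $T\le T_c$. We know of no controlled result for a resonant impurity with a self-limited dressing cloud in the critical region.

### B. Model

We set $\hbar=k_B=2m_b=T=1$, so that the unit of length is $\lambda_T/\sqrt{4\pi}$ with $\lambda_T=\sqrt{2\pi/m_bT}$. The two-channel Hamiltonian (Shi et al., 2018) is

$$
\begin{aligned}
\hat H={}&\sum_{\mathbf k\ne0}(k^2+\kappa^2)\hat b_{\mathbf k}^\dagger\hat b_{\mathbf k}+\epsilon_d\,\hat d^\dagger\hat d+\frac U2\hat d^\dagger\hat d^\dagger\hat d\hat d\\
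&-\gamma\Big[\hat d^\dagger\Big(\sqrt{n_0}+\mathcal V^{-1/2}\sum_{\mathbf k\neq0}e^{-\eta k^2/2}\hat b_{\mathbf k}\Big)+\text{h.c.}\Big].
\end{aligned}\tag{2}
$$

The bosonic operator $\hat d^\dagger$ creates a closed-channel dimer, $\mathcal V$ is the volume, and $\mu=-\kappa^2$ is the chemical potential. As usual the condensate is a c-number, with $n=n_0+\lambda_T^{-3}{\rm Li}_{3/2}(e^{\mu})$ and $\kappa n_0=0$. A single impurity corresponds to $U=\infty$, but we allow any $U>0$. We write

$$
\gamma^2=\frac{4\pi}{R},\qquad \epsilon_d=\kappa^2+\frac1R\Big(\frac1{\sqrt{\pi\eta}}-\frac1a\Big).\tag{3}
$$

Then $a$ is the impurity-boson scattering length, and the effective range tends to $-2R$ as the cutoff parameter $\eta$ tends to zero.

The impurity free energy is $\Delta F=-\ln\mathcal Z$, where $\mathcal Z$ is the ratio of the partition function of Eq. (2) to that of the bath alone, for $\mathcal V\to\infty$. It is measurable, since it fixes the ratio of the ejection and injection spectra (Liu et al., 2020).

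### C. Main result

Define

$$
\begin{gathered}
L=\ln\frac1R+\frac{\pi}{2UR^2},\qquad g=\frac{\pi}{2L},\qquad h=\sqrt{4\pi n_0},\\
\phi(s)=Rs+\sqrt s\,e^{\eta s}\,{\rm erfc}\sqrt{\eta s},\qquad \alpha=\phi(\kappa^2)-\frac1a.
\end{gathered}\tag{4}
$$

One has $\alpha=\kappa-1/a+O(R\kappa^2)$, and we write $\alpha_-=\max(-\alpha,0)$. Consider the integral over one complex variable

$$
\mathcal I=\int\frac{d^2z}{\pi}\exp\Big(-\alpha|z|^2+2h\,{\rm Re}\,z-\frac g2|z|^4\Big).\tag{5}
$$

*For every $K>0$ there are constants $c_0,C>0$ such that*

$$
\left|\Delta F+\ln\frac{\kappa\,\mathcal I}{\sqrt{1-e^{-\kappa^2}}}\right|\le C\Big(\sqrt g+h^2+\frac{\alpha_-^3}{g}+\frac1{|a|}+R\Big)\tag{6}
$$

*whenever $0<U\le\infty$, $0<\eta\le R^2$, $R\le c_0$, $1/|a|\le c_0$, $\kappa\le K$ and $gh^2\le1$.* At $\kappa=0$ the factor multiplying $\mathcal I$ is 1.

The bound is uniform in $\eta$ and therefore survives the zero-range limit. It holds at $T_c$ itself and for both signs of $a$. Table I lists its consequences at unitarity.

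| | $0<T<T_c$ | $T=T_c$ | $T>T_c$ |
|---|---|---|---|
| Free energy | $-\frac{3}{2m_b}(4\pi Ln_0^2)^{1/3}$ | $-\frac12T_c\ln L$ | $\frac12T\ln(1-e^{\mu/T})$ |
| Internal energy | $-\frac{3}{2m_b}(4\pi Ln^3/n_0)^{1/3}$ | $-0.70\,T_c\sqrt L$ | $O(T)$ |
| Contact | $4\pi(16n_0L^2/\pi)^{1/3}$ | $16\sqrt{\pi L}/\lambda_T$ | $O(1/\lambda_T)$ |

**Table I.** The static polaron at unitarity for $R/\lambda_T\to0$ at fixed $T/T_c$, with units restored. The internal energy is understood in the averaged sense of Sec. V.A.

Equation (5) resembles the zero-mode integral of finite-size scaling (Brézin and Zinn-Justin, 1985). Classical-field limits have been proved for confined, weakly interacting Bose gases (Fröhlich et al., 2020; Lewin et al., 2021). Here the volume is infinite, the spectrum is gapless and the interaction can be a hard core, so a different argument is needed.

Sections II–IV prove Eq. (6). There, $c$, $C$ and the constants implied by $O(\cdot)$ depend only on $K$ and may change from line to line. We take $U$ finite. Since the bounds are uniform in $U$, the case $U=\infty$ follows by monotone convergence.

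## II. Worldline representation

In this Section we rewrite the problem exactly as a classical gas of imaginary-time paths with repulsive interactions.

### A. Lines and loops

Expanding in $\gamma$ and tracing over the bath gives a sum over histories of the level $d$ on the imaginary-time circle of circumference 1. A boson that is emitted and then reabsorbed a time $\theta\in(0,1)$ later on the circle contributes

$$
\frac{\gamma^2}{\mathcal V}\sum_{\mathbf k\ne0}\frac{e^{-\eta k^2-(k^2+\kappa^2)\theta}}{1-e^{-k^2-\kappa^2}}\ \longrightarrow\ \frac1R\sum_{w\ge0}\Pi(\theta+w),\qquad \Pi(t)=\frac{e^{-\kappa^2t}}{2\sqrt\pi\,(t+\eta)^{3/2}},\tag{7}
$$

uniformly in $\theta$ as $\mathcal V\to\infty$.

The limit can be taken term by term. All terms are positive, so the series is dominated by the one with a large constant propagator. By Wick's theorem, that series is the partition function of the isolated level in a static source $y$, averaged over a Gaussian $y$. For $U>0$ this partition function grows at most as $\exp({\rm const}\,|y|^{4/3})$, so the average is finite.

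In the standard way (Ginibre, 1965), a history is a collection of closed loops and open lines. Each of these paths alternates between stays in $d$ and excursions into the bath:

- A stay of duration $t$ has weight $e^{-\epsilon_dt}$.
- An excursion of duration $t$ has weight $\Pi(t)dt/R$.
- The two ends of an open line, where a boson is exchanged with the condensate, together give $h^2/R$.

The whole history carries the factor

$$
W=\exp\Big[-\frac U2\int_0^1 n_d(\tau)\,[n_d(\tau)-1]\,d\tau\Big],\tag{8}
$$

where $n_d(\tau)$ counts the passages through $d$ at time $\tau$.

The total weight of single paths from $d$ to $d$ has Laplace transform $R/\Phi(s)$, with $\Phi(s)=\phi(s+\kappa^2)-1/a$. The representation $\phi(s)=Rs+s\int_0^\infty e^{-st}[\pi(t+\eta)]^{-1/2}dt$ and the condition $\eta\le R^2$ give

$$
|\phi(s)-\sqrt s|\le3R|s|\quad({\rm Re}\,s\ge0),\qquad \phi(s)\ge c\sqrt s\quad(s>0).\tag{9}
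$$

### B. The zero Matsubara frequency

At unitarity and $T\le T_c$ we have $\Phi(0)=0$, so the total weight of the paths diverges. We cure this by a splitting in the spirit of Nummelin (1978). Put

$$
r=e^{-K^2}/24,\qquad \Pi_1=\Pi-r\,1_{(0,1)},
$$

so that $\Pi/2\le\Pi_1\le\Pi$.

The removed piece contributes the constant $r/R$ to the propagator (7), and a constant contraction is generated by a Gaussian static source. We may therefore replace $\Pi$ by $\Pi_1$ and $h$ by a complex number $y$, provided we average with the weight $e^{-|y-h|^2/r}d^2y/\pi r$. The function $\Phi$ becomes $\Phi_1(s)=\Phi(s)+r\int_0^1e^{-st}dt$. For $c_0\le r/2$ we have

$$
\alpha_1\equiv\Phi_1(0)=\alpha+r\in[r/2,\,C].
$$

The open lines now have the finite total weight $N=|y|^2/\alpha_1$. We call them *strands*, and denote their normalized distribution by $\sigma$. A strand starts at a uniformly distributed time in $[0,1)$ and stays in $d$ for an exponential time with rate $\epsilon_d$. It then makes an excursion with probability density $\Pi_1(t)/R\epsilon_d$ and repeats, or ends with the remaining probability $\alpha_1/R\epsilon_d$.

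Let $\mathbb P$ and $\mathbb E$ refer to a strand started at time 0, and let $A\subset\mathbb R$ be the set of times it spends in $d$. Then

$$
\mathbb P(t\in A)=Ru(t),
$$

where $u$ has Laplace transform $1/\Phi_1$. In particular $\int_0^\infty u=1/\alpha_1$.

Let $\Lambda$ be the weight measure of loops built from $\Pi_1$. Its total mass $|\Lambda|$ is finite, as shown in Sec. IV.C. We obtain the exact formula

$$
\mathcal Z=\alpha_1e^{|\Lambda|}\,\mathcal A[P],\qquad \mathcal A[P]=\int\frac{d^2y}{\pi r\alpha_1}\,e^{-|y-h|^2/r+N}P(N),\tag{10}
$$

where $P(N)$ is the mean of $W$ in a Poisson gas of paths with intensity $N\sigma+\Lambda$.

The integral (5) has the same form. Write $-\alpha=-\alpha_1+r$ in its exponent, and represent $e^{r|z|^2+2h{\rm Re}z}$ as the average of $e^{2{\rm Re}\,\bar yz}$ over $y$. Completing the square in $z$ gives

$$
\mathcal I=\mathcal A[P_{\rm cl}],\qquad P_{\rm cl}(N)=\Big\langle e^{-\frac{\bar g}2|\sqrt N+\xi|^4}\Big\rangle_\xi,\qquad\bar g=\frac g{\alpha_1^2},\tag{11}
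$$

with $\xi$ a complex Gaussian variable and $\langle|\xi|^2\rangle=1$. It remains to compare $P$ with $P_{\rm cl}$ and to evaluate the prefactor in Eq. (10).

## III. Two-body correlations

We now show that two strands rarely meet in the closed channel, so that even a hard core acts as a weak repulsion.

### A. Return probability

We first prove that, for $0\le t\le1$ and $\theta>0$,

$$
\sum_{w\ge0}\mathbb P\big(t+\theta+w\in A\ \big|\ A\cap[0,t]\big)\le CR\,(1+\theta^{-1/2}).\tag{12}
$$

Let $u_2$ have Laplace transform $1/[\phi(s+\kappa^2)+1]$. Then $Ru_2(t)=\langle d|e^{-t\hat H_1}|d\rangle$, where $\hat H_1\ge0$ is the one-particle Hamiltonian with $1/a=-1$. Hence $u_2$ is non-increasing, with $\int_0^\infty u_2\le1$. By Eq. (9),

$$
t\,u_2(t)\le\int_0^tu_2\le \frac{e}{\phi(1/t)}\le C\sqrt t .
$$

Comparing Laplace transforms gives $u=u_2+(1+1/a)\,u_2*u-r\,u_2*1_{(0,1)}*u$, and so $u\le u_2+2u_2*u$. Iterating once,

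$$
u\le u_2+v,\qquad v=2\,u_2*u_2+4\,u_2*u_2*u .
$$

For non-negative, non-increasing functions $F$ and $G$,

$$
F*G(t)\le F(t/2)\int_0^{t/2}G+G(t/2)\int_0^{t/2}F.\tag{13}
$$

Thus $u_2*u_2(t)\le C\min[1,u_2(t/2)]$, whose sum over any set of integer-spaced times is bounded. The same is true of $v$, because $u$ is integrable. This proves Eq. (12) when $t\in A$, since the strand then starts afresh.

If $t\notin A$, let the last departure have occurred at time $t-\rho$, and put $b=\rho+\eta\le2$. The next arrival, at time $t+s$, has density

$$
\frac{\Pi_1(\rho+s)}{\alpha_1+\int_\rho^\infty\Pi_1}\le F(s)\equiv\frac{C\sqrt b}{(b+s)^{3/2}},
$$

where we kept only $\int_\rho^{\rho+b}\Pi_1$ in the denominator. The function $F$ is non-increasing with $\int F\le C$, so that $F(s)\le C/s$.

The conditional probability to be in $d$ at time $t+s$ is at most $R\,F*(u_2+v)(s)$. The term $F*v$ has bounded sums over integer-spaced times. By Eq. (13),

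$$
F*u_2(s)\le C\big[F(s/2)\min(1,\sqrt s)+u_2(s/2)\big].
$$

This is at most $C\theta^{-1/2}$ at $s=\theta$, and its sum over $s=\theta+1,\theta+2,\ldots$ is bounded. Equation (12) follows.

In particular $u(t)\le C(1+t^{-1/2})$, and therefore $\int_t^\infty u^2\le C(1+|\ln t|)$ for $t\le1$.

### B. Effective coupling

By Plancherel's theorem,

$$
\int_0^\infty u^2=\frac1\pi\int_0^\infty\frac{d\omega}{|\Phi_1(i\omega)|^2}=\frac2\pi\ln\frac1R+O(1).\tag{14}
$$

To verify the second equality, divide the frequencies into three ranges:

- For $\omega\le C$, the bound $|\Phi_1|\ge\alpha_1$ gives a bounded contribution.
- For $C\le\omega\le cR^{-2}$, Eq. (9) gives $\Phi_1(i\omega)=\sqrt{i\omega}+O(1+R\omega)$. The integrand is then $\omega^{-1}[1+O(\omega^{-1/2}+R\sqrt\omega)]$, which produces the logarithm.
- For larger $\omega$, we have ${\rm Im}\,\Phi_1\ge R\omega-r$ because $\Pi$ is decreasing. This contribution is again bounded.

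For any set $B\subset\mathbb R$ of finite measure $|B|$,

$$
1-e^{-U|B|}=U\int_Bdt\;e^{-U|B\cap(t,\infty)|}.\tag{15}
$$

This is a form of the last-exit decomposition used for planar random walks (Erdős and Taylor, 1960).

Let $S(t)$ be the mean of $e^{-U|A\cap A'\cap(0,t)|}$ for two independent strands started at time 0, and put $g_0=UR^2$. Equation (15) gives the renewal equation

$$
1-S(t)=g_0\int_0^tu(s)^2S(t-s)\,ds .
$$

It implies

$$
g_1\equiv g_0S(\infty)=\Big(\frac1{g_0}+\int_0^\infty u^2\Big)^{-1}=g+O(g^2),\tag{16a}
$$

$$
g_0\int_0^1S(t)\,dt\le Cg,\tag{16b}
$$

$$
g_0S(t)\le Cg\,(1+|\ln t|)\qquad\text{for }t\le1,\ g_0\le1.\tag{16c}
$$

Equation (16a) is the limit $t\to\infty$, combined with Eq. (14). For Eq. (16b), a Laplace transform gives $g_0\int e^{-t}S=(1/g_0+\int e^{-t}u^2)^{-1}$, and $\int(1-e^{-t})u^2\le C$.

For Eq. (16c), the monotonicity of $S$ gives $g_0S(t)\le g(t)\equiv(1/g_0+\int_0^tu^2)^{-1}$. We have $g(t)=g_1[1+g(t)\int_t^\infty u^2]$, and inside the bracket we use $g(t)\le g_0\le1$.

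As a check, the residue of $1/\Phi$ at a shallow dimer pole of energy $\epsilon_B=-1/a^2$ is $2/a$. The coupling $\pi/[2\ln(a/R)]$ then gives an energy $2\pi|\epsilon_B|/\ln(a/R)$ per pair of bound bosons, as found by Shi et al. (2018).

### C. Overlap integrals

The weight (8) factorizes over the paths $X_i$:

$$
W=\prod_i[1-f(X_i)]\prod_{i<j}[1-f(X_i,X_j)].
$$

Here $f=1-e^{-UJ}$, where $J$ is the time that two paths, or two different turns of one path around the circle, spend in $d$ together. Define

$$
\varphi(X)=\int f(X,X')\,\sigma(dX'),\qquad p=\int\varphi\,d\sigma,\qquad q=\int\varphi^2d\sigma,
$$

and collect the terms involving self-overlaps or loops in

$$
\chi=\int f\,d\sigma+\int f\,d\Lambda+\iint f\,d\sigma\,d\Lambda+\iint f\,d\Lambda\,d\Lambda .
$$

We show that

$$
\begin{aligned}
&p\le\bar g+Cg^2,\qquad\chi\le Cg&&\text{for all }U,\\
&p\ge\bar g-Cg^2,\qquad q\le Cg^2&&\text{for }g_0\le1.
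\end{aligned}\tag{17}
$$

The method is the same in each case. Equation (15) selects a time, which we call a vertex, at which two passages through $d$ coincide on the circle. Because stays are exponential, vertices cut the paths into independent pieces with distribution $\mathbb P$. The piece of a strand before its first vertex, summed over starting times, gives the factor $R\int u=R/\alpha_1$. A loop with one marked passage is a piece that returns to $d$ after an integer time $w\ge1$.

*Leading term.* For two strands put $f_w=1-e^{-U|A\cap(A'+w)|}$ with $w\in\mathbb Z$. Then $1-f=\prod_w(1-f_w)$, so that

$$
\sum_wf_w-\frac12\sum_{w\ne w'}f_wf_{w'}\le f\le\sum_wf_w .
$$

By Eq. (15), the mean of $\sum_wf_w$ is exactly $U(R/\alpha_1)^2S(\infty)=g_1/\alpha_1^2$. Together with Eq. (16a), this is the upper bound on $p$.

*Loops and self-overlaps.* Cut all paths into turns at integer times. Then $f$ is at most the sum of $1-e^{-U|B|}$ over pairs of turns, where $B\subset[0,1]$ is their overlap. Apply Eq. (15), and for a vertex at time $\tau$ keep in the exponent only the interval $(\tau,\tau+\delta)$ with $\delta=(1-\tau)/2$. This can only increase the result.

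Two pieces enter the vertex. Each is either the beginning of a strand, or a piece that left the same vertex an integer time $w\ge1$ earlier. In the second case, Eq. (12) bounds the sum over $w$ by $CR$, whatever the piece does during its first interval of length $\delta$.

Each entering piece thus gives a factor $CR$, and the two outgoing intervals give $S(\delta)$. Therefore $\chi\le Cg_0\int_0^1S(\delta)\,d\tau\le Cg$ by Eq. (16b).

*Two vertices.* Let $p_2$ be the mean of $\sum_{w\ne w'}f_wf_{w'}$, and bound $q$ using $f\le\sum_wf_w$. In both quantities, Eq. (15) produces two vertices, separated on the circle by some $\theta\in(0,1)$. In each exponent, keep only the interval of length $\delta=\frac12\min(\theta,1-\theta)$ that follows the vertex. The four intervals involved then lie in four different pieces.

A piece linking the two vertices has duration $\theta+w$ or $1-\theta+w$ with $w\ge0$, depending on its direction. By Eq. (12) it costs $CR\theta^{-1/2}$ or $CR(1-\theta)^{-1/2}$, respectively.

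There is one linking piece in $q$, and there are two in $p_2$. If these two run in opposite directions, they cost $CR^2[\theta(1-\theta)]^{-1/2}$. If they run in the same direction, their durations differ because $w\neq w'$. One of them is then longer than 1 and costs only $CR$.

Including the beginnings of the strands, there are always four factors of $R$. Hence, by Eq. (16c),

$$
p_2+q\le Cg_0^2\int_0^1\frac{S(\delta)^2\,d\theta}{\sqrt{\theta(1-\theta)}}\le Cg^2 .
$$

Since $p\ge g_1/\alpha_1^2-p_2/2$, this completes the proof of Eq. (17).

## IV. The many-body problem

The number of strands in the dressing cloud diverges with $L$ at and below $T_c$. We therefore need bounds that hold at every density.

### A. The gas of strands

We use the first of the alternating inequalities for repulsive gases (Lieb, 1963; Penrose, 1963), which we rederive. Let $Q(t)$ be the mean of $W$ in a Poisson gas with intensity $t\varrho$, and let $\langle\cdots\rangle$ denote averages with the weight $W/Q$. Differentiation gives

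$$
-\frac{d\ln Q}{dt}=\int\varrho(dX)\Big\langle1-[1-f(X)]\prod_j[1-f(X,X_j)]\Big\rangle.\tag{18}
$$

Adding a path never increases $W$. The $k$-point densities of the weighted ensemble, taken relative to $\varrho$, are therefore at most $t^k$, and Eq. (18) is at most $\int f\,d\varrho+t\iint f\,d\varrho\,d\varrho$. Integrating up to $t=1$ with $\varrho=N\sigma+\Lambda$ gives

$$
\ln P(N)\ge-\tfrac12pN^2-\chi(1+N).
$$

For an upper bound we discard the loops and self-overlaps, and lower $U$ to $\min(U,R^{-2})$. Each step increases $W$. The last one ensures $g_0\le1$, and changes $1/g$ by at most 1, hence $g$ by $O(g^2)$.

Now $\varrho=\sigma$, and the one-point density at $X$ is

$$
t\Big\langle\prod_j[1-f(X,X_j)]\Big\rangle\ge t\,[1-t\varphi(X)].
$$

Inserting $1-\prod_j(1-f_j)\ge\sum_jf_j-\sum_{j<k}f_jf_k$ shows that Eq. (18) is at least $tp-\frac32t^2q$. Hence

$$
\ln P(N)\le\ln Q(N)\le-\tfrac12pN^2+\tfrac12qN^3 .
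$$

In particular $Q(N)\le e^{-cgN^2}$ for $N\le N_1=c/g$. For larger $N$, divide the gas into $k=\lceil N/N_1\rceil$ independent parts and drop the interactions between them. This gives $Q(N)\le Q(N/k)^k\le e^{-cN}$.

Combining these bounds with Eq. (17) and $g(1+N)+g^2N^2\le C(\sqrt g+g^2N^3)$, we find for all $N\ge0$

$$
\begin{gathered}
\big|\ln P+\tfrac12\bar gN^2\big|\le\mathcal E(N)\equiv C(\sqrt g+g^2N^3),\\
P\le2e^{-c\,\Omega(N)},\qquad\Omega(N)=\min(gN^2,N).
\end{gathered}\tag{19}
$$

The function $P_{\rm cl}$ obeys the same bounds:

- Jensen's inequality gives $\ln P_{\rm cl}\ge-\frac12\bar g(N^2+4N+2)$.
- Convexity gives $|\sqrt N+\xi|^4\ge N^2+4N^{3/2}{\rm Re}\,\xi$, and so $\ln P_{\rm cl}\le-\frac12\bar gN^2+\bar g^2N^3$.
- Treating $|\xi|>\sqrt N/2$ separately gives $P_{\rm cl}\le e^{-N/4}+e^{-\bar gN^2/32}$.

### B. Integration over the source

The angular integral in Eq. (10) gives

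$$
\mathcal A[P]=\int_0^\infty D(N)P(N)\,dN,\qquad D(N)=\frac1r\,e^{-(h^2+\alpha N)/r}\,I_0\Big(\frac{2h\sqrt{\alpha_1N}}r\Big),\tag{20}
$$

with $I_0$ the modified Bessel function. We compare $P$ with $P_0=e^{-\bar gN^2/2}$.

For $N'\le g^{-1/2}\le N$ we have $P_0(N')\ge c$. The bounds $1\le I_0(x)\le e^x$ also give $D(N)\le D(N')e^{C(\alpha_-N+h\sqrt N)}$. Integrating over $N'$,

$$
D(N)\le C\sqrt g\,\mathcal A[P_0]\,e^{C(\alpha_-N+h\sqrt N)} .
$$

Define

$$
N_*=M\big[g^{-1/2}+(h/g)^{2/3}+\alpha_-/g\big].
$$

Recall that $gh^2\le1$ and $\alpha_-\le c_0$. For a large enough constant $M$ and small enough $c_0$, the exponent $C(\alpha_-N+h\sqrt N)$ is at most half of the exponent $c\,\Omega(N)$ in Eq. (19) for all $N\ge N_*$. Since $\int_0^\infty\mathcal E\,e^{-c\Omega/2}dN\le C$, it follows that

$$
\int_{N_*}^\infty D\,\mathcal E\,(P+P_0)\,dN\le C\sqrt g\,\mathcal A[P_0].
$$

For $N\le N_*$ we have $e^{-\mathcal E_*}\le P/P_0\le e^{\mathcal E_*}$, with $\mathcal E_*=\mathcal E(N_*)$. For $N>N_*$ we use $P_0(1-\mathcal E)\le P\le P_0+\mathcal EP$. Together these give

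$$
e^{-\mathcal E_*}(1-C\sqrt g)\le\frac{\mathcal A[P]}{\mathcal A[P_0]}\le e^{\mathcal E_*}+C\sqrt g .
$$

Only Eq. (19) was used, so the same holds for $P_{\rm cl}$. Evaluating $\mathcal E_*$, we conclude that

$$
\big|\ln\mathcal A[P]-\ln\mathcal I\big|\le C\big(\sqrt g+h^2+\alpha_-^3/g\big).\tag{21}
$$

### C. The prefactor

The prefactor $\mathcal N=\alpha_1e^{|\Lambda|}$ in Eq. (10) does not depend on $U$ or $h$. We can thus evaluate it at $U=h=0$, first for $1/a=0$ and $\kappa>0$. Then $P=1$ and $\mathcal A[1]=1/\alpha$, so $\mathcal N=\alpha\mathcal Z_{U=0}$.

The free partition function is given by the formula of Beth and Uhlenbeck (1937),

$$
\ln\mathcal Z_{U=0}=\frac1\pi\int_0^\infty\frac{\delta_0(E)\,dE}{e^{E+\kappa^2}-1},\qquad\delta_0(E)=\arg\phi(-E+i0)\in(0,\pi).
$$

Equation (4) gives $\delta_0=\pi/2+O(R\sqrt E)$ and $\alpha=\kappa[1+O(R)]$. Therefore

$$
\ln\mathcal N=\ln\frac{\kappa}{\sqrt{1-e^{-\kappa^2}}}+O(R)\qquad(1/a=0).\tag{22}
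$$

This extends to $\kappa=0$ by monotone convergence of the loop weights.

Finally, $\partial|\Lambda|/\partial(1/a)$ is the mean occupation of $d$ by loops divided by $R$. Hence $\partial\ln\mathcal N/\partial(1/a)=-1/\alpha_1+\sum_{w\ge1}u(w)$, which is bounded by Eq. (12). Moving away from unitarity thus changes Eq. (22) by $O(1/|a|)$. Together with Eqs. (10) and (21), this proves Eq. (6).

## V. Temperature dependence

We now evaluate Eq. (6) at unitarity for the physical case $U=\infty$, where $L=\ln(\lambda_T/\sqrt{4\pi}R)$. Units are restored in the results. The free energies below also hold for finite $U$, with $L$ from Eq. (4) and an additional error $O(TR/\lambda_T)$.

### A. The critical region

Introduce the scaling variable

$$
x=\frac{\sqrt L}{2\pi}\big[n\lambda_T^3-\zeta(3/2)\big]\simeq\frac{3\zeta(3/2)}{4\pi}\sqrt L\,\Big(1-\frac T{T_c}\Big),\tag{23}
$$

and keep it bounded as $L\to\infty$. Below $T_c$ we have $h^2=\sqrt{2g}\,x$. Above $T_c$, the expansion ${\rm Li}_{3/2}(e^{-\kappa^2})=\zeta(3/2)-2\sqrt\pi\kappa+O(\kappa^2)$ gives $\kappa=-\sqrt{2g}\,x+O(g)$.

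Expand Eq. (5) in $\alpha$ or in $h^2$, and use

$$
\frac1{k!}\int_0^\infty s^ke^{-gs^2/2}ds=\frac{\sqrt L\,(2g)^{-k/2}}{\Gamma(1+k/2)} .
$$

The result is

$$
\begin{gathered}
\Delta F=-T\ln\big[\sqrt L\,\Psi(x)\big]+O(TL^{-1/2}),\\
\Psi(x)=\begin{cases}e^{x^2}{\rm erfc}(-x),&x\le0,\\[1mm]\displaystyle\sum_{k\ge0}\frac{x^k}{k!\,\Gamma(1+k/2)},&x\ge0.\end{cases}
\end{gathered}\tag{24}
$$

The function $\Psi$ is increasing, so the limiting free energy rises with temperature throughout the transition. At the critical point,

$$
\Delta F(T_c)=-\frac{T_c}2\ln\ln\frac{\lambda_T}R+O(T_cL^{-1/2}).\tag{25}
$$

The blockade thus replaces the divergence of the potential model by a double logarithm, with no additive constant.

The internal energy is $\Delta E=\partial(\beta\Delta F)/\partial\beta$ at fixed $n$, with $\beta=1/T$. Its average over an interval of $\beta$ is a difference quotient of $\beta\Delta F$, to which Eq. (24) applies. When both sides are averaged over any interval of fixed length in $x$, however short, we obtain

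$$
\Delta E\simeq-\frac{3\zeta(3/2)}{4\pi}\,T_c\sqrt L\;\frac{\Psi'(x)}{\Psi(x)} .\tag{26}
$$

We make no pointwise claim at finite $L$.

The ratio $\Psi'/\Psi$ is continuous, with the value $2/\sqrt\pi$ at $x=0$. For $x<0$ it increases, because $\Psi$ is there a Laplace transform and hence log-convex. For $x>0$ it is the mean of $a_{k+1}/a_k$ with weights proportional to $a_kx^k/k!$, where $a_k=1/\Gamma(1+k/2)$. The ratio $a_{k+1}/a_k$ decreases with $k$ by log-convexity of $\Gamma$, and raising $x$ moves the weights to larger $k$. Hence $\Psi'/\Psi$ decreases for $x>0$.

Its slope jumps at the origin from $2-4/\pi>0$ to $1-4/\pi<0$. The curve (26) therefore has a cusp-shaped minimum exactly at $T_c$.

### B. The condensed and normal phases

At fixed $0<T/T_c<1$, the parameter $h$ is fixed and $\alpha=0$. The integrand of Eq. (5) has a single non-degenerate maximum at $z=(h/g)^{1/3}$, and Laplace's method gives

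$$
\ln\mathcal I=\tfrac32h^{4/3}g^{-1/3}-\tfrac13\ln(gh^2)+O(1).
$$

Thus

$$
\Delta F=-\frac3{2m_b}\big(4\pi Ln_0^2\big)^{1/3}-\frac T3\ln L+O(T).\tag{27}
$$

The leading term has the GP form (1), with $n$ replaced by $n_0$ and $\pi R_{\rm GP}/4a_b$ replaced by $L$. At these temperatures the short-distance scale therefore enters through the cube root of a logarithm, rather than through the logarithm fitted by Levinsen et al. (2021) at $T=0$.

Using $n_0=n[1-(T/T_c)^{3/2}]$ and averaging as above gives the internal energy in Table I. It falls with temperature as $-n_0^{-1/3}$, while the free energy rises as $-n_0^{2/3}$.

The sign of the temperature dependence thus depends on which energy is considered. This is relevant to the opposite trends reported for mobile impurities (Guenther et al., 2018; Yan et al., 2020; Pascual and Boronat, 2021). Those works concern spectral peaks or include the impurity's kinetic energy, so a direct comparison is not possible.

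At fixed $T/T_c>1$ we have $\mathcal I=\kappa^{-1}[1+O(g)]$. Equation (6) then gives $\Delta F=\frac12T\ln(1-e^{\mu/T})+O(TL^{-1/2})$, which is the result without blockade.

### C. The contact

Tan's contact is $\mathcal C=8\pi m_b\,\partial\Delta F/\partial(-1/a)$. Each history has a positive weight that is exponential in $1/a$, so $\ln\mathcal Z$ is convex in $1/a$. When convex functions converge, so do their derivatives wherever the limit is differentiable.

In the critical region we apply this to $\ln\mathcal Z-\frac12\ln L$ as a function of $1/(a\sqrt g)$, for which the error in Eq. (6) is $O(\sqrt g)$. In the condensed phase we apply it to $g^{1/3}\ln\mathcal Z$ as a function of $1/(ag^{1/3})$, for which the error in Eq. (6) is $O(1)$.

In both cases $\mathcal C=4\pi\langle|z|^2\rangle[1+o(1)]$ in thermal units, where the average is taken with the integrand of Eq. (5). Across the transition this gives

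$$
\mathcal C\simeq\frac{8\pi\sqrt L}{\lambda_T}\times\begin{cases}\Psi'/\Psi,&x\le0,\\(x\Psi')'/\Psi,&x\ge0.\end{cases}\tag{28}
$$

In the condensed phase $\langle|z|^2\rangle\simeq(h/g)^{2/3}$, which gives the entry in Table I. In the normal phase $\ln\mathcal Z$ stays bounded in a fixed neighborhood of unitarity, so convexity gives $\mathcal C=O(1/\lambda_T)$.

## VI. Perspectives

We have shown that the thermodynamics of a static resonant impurity with a blockaded closed channel is governed by one classical amplitude, below, at and above $T_c$. The cutoff, the effective range and the strength of the blockade enter the leading behavior only through $L$. The corrections vanish as inverse powers of $L$, and since $L$ is only of order a few in atomic gases, they may be sizeable in experiments.

The proof assumes an ideal bath. In a weakly repulsive gas, critical fluctuations become non-Gaussian for $|T-T_c|/T_c\lesssim n^{1/3}a_b$ (Baym et al., 1999). For $a_b\sim R$ this interval is much narrower than the window of width $L^{-1/2}$ found here. We therefore expect Eqs. (24)–(28) to describe the dilute interacting gas as well, but we have not proved this.

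The limit $T\to0$ at fixed $R$, a finite impurity mass with its Efimov states, and the spectral function also lie outside our analysis. Of these, the spectral function is the most important for experiments, since it would decide whether a well-defined quasiparticle survives at unitarity.
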